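\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mesh}{\mathcal T_h}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\enc}{e_{\rm nc}}
\newcommand{\ec}{e_{\rm c}}
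\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Fi}{\mathcal F_h^{\rm int}}
\newcommand{\Fa}{\mathcal F_h}

\title{Pressure-robust and Reynolds-semi-robust a posteriori error estimates
in the natural norm for $H(\mathrm{div})$-conforming discontinuous Galerkin
methods for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two-sided a posteriori error estimates for $H(\mathrm{div})$-conforming
discontinuous Galerkin (dG) semi-discretizations of the time-dependent Navier--Stokes
equations with no-slip walls, in two and three dimensions. The error is measured in the
natural norm of the stabilized method. This norm consists of the $L^\infty(L^2)$-error,
the viscous energy error and jump terms, and contains no dual norm. The estimator is
local and independent of the pressure. The viscosity enters the constants only through
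a bound on the gradient of the computed velocity. The upper bound holds on
shape-regular meshes and for every Leray--Hopf solution. The lower bound holds on
quasi-uniform meshes, for regular solutions and up to higher-order terms. For
polynomial degree $k$, the estimator converges with the order $k+\frac12$ of the a
priori theory at high Reynolds number. On the torus, the jump terms alone control the
error: for unforced flow, the squared distance to any Leray--Hopf solution is bounded
by the squared initial error and the kinetic energy removed by the stabilization. The
proofs rest on a divergence-free filter of variable width, which almost commutes with
transport and does not appear in the computation.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. The
motion of an incompressible fluid of viscosity $\nu>0$ in $\Omega$ is governed by
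\begin{equation}\label{eq:NS}
\partial_tu+u{\cdot}\nabla u-\nu\Delta u+\nabla p=f,\qquad \dv u=0,\qquad
u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
\end{equation}
Exactly divergence-free methods are attractive for \eqref{eq:NS} because their a priori
velocity bounds have two properties. They are \emph{pressure-robust}: the pressure does
not appear. They are also \emph{Reynolds-semi-robust}: no negative power of $\nu$
appears, and the Gronwall factor involves only $\|\nabla u\|_{L^\infty}$ \cite{SLLL}.
With a suitable stabilization, polynomials of degree $k$ give the order $k+\frac12$ for
$\nu\lesssim h$ \cite{BBG,HanHou,BDV}. One would like an a posteriori theory with the
same two properties, the same norm and the same order.

Pressure-robust estimators have been developed for the Stokes problem
\cite{KS,LMS,LM}. Our starting point is the work of Dong, Wang and Zhao \cite{DWZ}, who
treat $H(\dv)$-conforming dG methods for the steady Stokes problem in two and three
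dimensions, with upper bounds explicit in the degree.

Dominant convection is a separate difficulty. The robust estimators of Verf\"urth
\cite{Ver05,TV}, and their analogue for $H(\dv)$-dG approximations of the Oseen problem
\cite{KK}, are equivalent to an error that includes a dual norm of the convective or
material derivative. For $\nu\lesssim h^2$ they carry no power of $h$ in front of the
cell residual, which is in general only of order $h^k$. John and Novo \cite{JN} proposed
instead to estimate the error in the natural norm of the stabilized method, with the
streamline-diffusion weight $(h/|u|)^{1/2}$ in front of the residual. Their analysis,
like its recent extension to the Oseen problem \cite{AAJ}, relies on hypotheses that
bound interpolation errors of the unknown solution by the discretization error. Burman
\cite{Bur14,Bur15} bounded the \emph{filtered} error, that is, a weak norm of it, for
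stabilized approximations of transport and of two-dimensional flow. Convolution
post-processing in the spirit of \cite{BS} is combined with relative entropy in
\cite{GKK} to obtain upper bounds for convection--diffusion systems. We know of no
earlier two-sided, viscosity-uniform estimate in the natural norm for \eqref{eq:NS}.

The first contribution of this work is such an estimate. Let $u_h$ be the dG solution,
$e:=u-u_h$, and let $\cE$ be the natural norm of $e$, see \eqref{eq:norm}. We define a
local, pressure-free estimator $\eta$ with streamline-diffusion weights and prove
\[
\cE^2\le C\mathrm e^{C\Lambda T}\Big(\|e(0)\|^2+\int_0^T\big(\eta^2+\cO(f)^2\big)\Big),
\qquad
\int_0^T\eta^2\le C\Big(\Lambda T\,\cE^2+\int_0^T\osc(u)^2\Big).
\]
Here $\Lambda$ is a computable rate, on quasi-uniform meshes essentially
$\|\nabla u_h\|_{L^\infty}$. The terms $\cO(f)$ and $\osc(u)$ are of higher order for
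smooth $f$ and $u$. The constant $C$ is independent of $\nu$, of the pressure, of the
mesh size and of the domain. The upper bound assumes nothing about $u$ beyond the energy
inequality.

The second contribution concerns periodic flow. There the residual indicators can be
dropped, and the squared error is equivalent to the squared initial error plus the
\emph{numerical dissipation}, up to data oscillation. No regularity of $u$ is needed in
either direction. Thus the energy deficit of a computation, often used as a heuristic
measure of resolution, is a rigorous error bound.

The mechanism is as follows. We compare $u$ with a filtered version of $u_h$, of width
$H$. By Galerkin orthogonality, the filter reduces the residual by the factor
$(h/H)^{k+1}$. What it removes from $u_h$ is at most $(H/h)^{k+1}$ times the jumps of
$u_h$ and of its derivatives. A commutator estimate, of the kind introduced in
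\cite{DL,CET}, shows that transport exchanges energy between the two parts only at the
rate $\Lambda$. Balancing the two factors gives $H\simeq h^{(2k+1)/(2k+2)}$, a length
familiar from dissipative difference schemes \cite{BTW}, and gains the half order. The
filter has to be local, symmetric and divergence-preserving, and its width has to vanish
at the wall.

Three restrictions should be kept in mind. The degree is fixed and time is continuous.
The lower bound is global in space and requires a quasi-uniform mesh. Finally, as in all
semi-robust estimates, $\Lambda$ may itself grow with the Reynolds number.

Section~\ref{sec:tools} fixes the notation and collects finite element tools.
Section~\ref{sec:dg} describes the method and Section~\ref{sec:filter} constructs the
filter. The main results are Theorems~\ref{thm:upper}--\ref{thm:torus} in
Section~\ref{sec:apost}. Section~\ref{sec:order} determines the order of the estimator,
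and Section~\ref{sec:proofs} contains the remaining proofs.

\section{Weak form and analysis tools}\label{sec:tools}

\subsection{Basic notation and weak formulation}

We write $(\cdot,\cdot)_S$ and $\|\cdot\|_S$ for the inner product and norm of $L^2(S)$,
and omit $S=\Omega$. We write $|\cdot|_{j,S}$ for the $H^j(S)$-seminorm and
$\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. The curl is scalar if $d=2$, and
$\curl^*$ is its formal adjoint, so that $\curl^*\curl=-\Delta+\nabla\dv$. Let
\[
\cH(S):=\{v\in L^2(S)^d:(v,\nabla q)_S=0\ \ \forall q\in H^1(S)\},\qquad
\cH:=\cH(\Omega),\qquad V:=\cH\cap H^1_0(\Omega)^d .
\]
Functions on $\Omega$ are extended by zero, and $\delta(x)$ is the distance from $x$ to
$\partial\Omega$. We also allow $\Omega$ to be the flat torus of side $L$. Then
$\delta:=\infty$, there are no boundary conditions, and the mesh size is small compared
with $L$.

Let $u_0\in\cH$ and $f\in L^2(0,T;L^2(\Omega)^d)$. The residual of a field $U$ is
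\[
\langle R(U),v\rangle:=(\partial_tU+U{\cdot}\nabla U-f,v)+\nu(\nabla U,\nabla v),
\qquad v\in V .
\]
A \emph{Leray--Hopf solution} is a weakly continuous $u:[0,T]\to\cH$ with
$u\in L^2(0,T;V)$, $u(0)=u_0$ and $R(u)=0$ in the sense of distributions in time, such
that $\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\frac12\|u_0\|^2+\int_0^t(f,u)$ for
all $t$. Let $U\in H^1(0,T;V)$ have a bounded gradient and put $\varepsilon:=u-U$.
Testing the equation for $u$ with $U$ and using the energy inequality gives the classical
relative energy inequality (see, e.g., \cite{Wie})
\begin{equation}\label{eq:rel}
\tfrac12\|\varepsilon(t)\|^2+\nu\int_0^t\|\nabla\varepsilon\|^2\le
\tfrac12\|\varepsilon(0)\|^2-\int_0^t\big\{(\varepsilon{\cdot}\nabla U,\varepsilon)
+\langle R(U),\varepsilon\rangle\big\}.
\end{equation}

\subsection{Mesh and discrete setting}

Let $\mesh$ be a conforming, shape-regular simplicial mesh with faces $\Fa$ and interior
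faces $\Fi$. A cell $K$ has diameter $h_K$ and barycenter $x_K$. A face $F$ has diameter
$h_F$ and unit normal $n$. The jump $\jump\cdot$ and the average $\{\cdot\}$ both equal
the trace on boundary faces. A vertex $a$ has the hat function $\psi_a$ and the
face-connected patch $\omega_a$, of diameter $h_a$. The symbols $[K]$ and $[a]$ denote
neighborhoods made of a bounded number of layers of cells. Broken derivatives carry the
subscript $h$.

We fix $k\ge1$. Let $\PP_k$ be the polynomials of degree at most $k$, and $\Pi_k$ the
$L^2$-projection onto the broken space $\PP_k(\mesh)^d$. The discrete velocity space is
\[
V_h:=\PP_k(\mesh)^d\cap\cH ,
\]
the divergence-free subspace of both the Raviart--Thomas and the Brezzi--Douglas--Marini
space. Let $\pi_h$ be the $L^2$-projection onto $V_h$. For $v\in\PP_k(\mesh)^d$ we set
\[
j_K(v)^2:=\sum_{F\subset\partial K}h_F\|\jump v\|_F^2,\qquad
J_K(v)^2:=j_K(v)^2+\sum_{F\subset\partial K,\,F\in\Fi}\ \sum_{i=1}^k
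h_F^{2i+1}\|\jump{\partial_n^iv}\|_F^2 .
\]
The quantities $j_{[K]}$, $J_{[K]}$, $J_{[a]}$ are the corresponding root sums of
squares. For any $v\in L^2$, let $d_a(v):=\min_{P\in\PP_k^d}\|v-P\|_{\omega_a}$.

We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. The constant
$C$ depends only on $d$, $k$, the shape regularity, the penalty parameter $\sigma$ below
and, where we assume it, the quasi-uniformity of the mesh.

\subsection{Analysis tools}

We use inverse, trace, Poincar\'e and Bramble--Hilbert inequalities on cells, patches
and balls without further comment.

\begin{lemma}[Jumps and local polynomials]\label{lem:jumps}
Let $v\in\PP_k(\mesh)^d$. For each vertex $a$ there is $P_a\in\PP_k^d$ with
$\|v-P_a\|_{\omega_a}\lesssim J_{[a]}(v)$ and
$\|P_a\|_{L^\infty(\omega_a)}\lesssim\|v\|_\infty$. Conversely, an interior face
containing $a$ contributes at most $Cd_a(v)^2$ to $J_K(v)^2$.

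Let $S$ be the torus, or a ball whose double lies in $\Omega$ and which meets only cells
of diameter $\lesssim\operatorname{diam}S$. Then there is $\tilde v\in C^\infty(S)^d$
with $|\tilde v|+h_K|\nabla\tilde v|\lesssim\|v\|_\infty$ on $K\cap S$ and
\begin{equation}\label{eq:tilde}
\sum_{i=0}^2h_K^i|v-\tilde v|_{i,K\cap S}+h_K^{k+1}|\tilde v|_{k+1,K\cap S}
\lesssim J_{[K]}(v)\qquad\forall K\in\mesh .
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula in the normal direction, the jumps across a face control the
difference of the two adjacent polynomials. Take for $P_a$ the polynomial of one cell of
$\omega_a$ and pass from cell to cell. The converse follows from inverse inequalities for
$v-P$.

Next, mollify the indicator function of $\{\psi_a\ge1/(2d+2)\}$ at a small fixed multiple
of $h_a$. On $S$, the result equals one where $\psi_a\ge1/(d+1)$ and vanishes where
$\psi_a=0$. The sum of these functions is at least one. Dividing by it gives a partition
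of unity $\theta_a$ on $S$ with $|\nabla^i\theta_a|\lesssim h_a^{-i}$ for $i\le k+1$. Put
$\tilde v:=\sum_a\theta_aP_a$. If $b$ is a vertex of $K$, then
$\tilde v-P_b=\sum_a\theta_a(P_a-P_b)$ on $K\cap S$, and Leibniz's rule gives the bounds.
\end{proof}

The next operator is a variant of the divergence-preserving smoothers of \cite{KVZ}.

\begin{lemma}[Conforming reconstruction]\label{lem:E}
There is a linear map $E:V_h\to V$, whose values are piecewise polynomials of bounded
degree on the barycentric refinement of $\mesh$, such that
\[
\Pi_k(Ev-v)=0,\qquad \|Ev-v\|_K+h_K\|\nabla(Ev-v)\|_K\lesssim j_{[K]}(v).
\]
\end{lemma}

\begin{proof}
Let $v_1$ be the continuous nodal average of $v$ with zero boundary values. It satisfies
the stated bound, and each of the following corrections is bounded by $j_{[K]}(v)$ by
scaling. For $F\in\Fi$, add to $v_1$ a field $b_Fq_Fn$, where $b_F$ is the face bubble
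and $q_F\in\PP_{k+1}$. Choose $q_F$ so that the result $v_2$ has
$(v_2-v){\cdot}n\perp\PP_{k+1}(F)$. Then $\dv v_2$ has zero mean on each cell $K$.

By \cite[Theorem~3.1]{GN}, a mean-free polynomial on $K$ is the divergence of a field in
$H^1_0(K)^d$ that is piecewise polynomial on the barycentric refinement, with the natural
$H^1$-bound. Subtracting these fields gives $v_3\in V$ with $(v_3-v,\nabla q)_K=0$ for
all $q\in\PP_{k+1}$. Let $b_K$ be the cell bubble. The form
$(b_K^2\curl q,\curl q')_K$ is an inner product on $\PP_k^d/\nabla\PP_{k+1}$. Hence adding
$\curl^*(b_K^2\curl q)$ with a suitable $q\in\PP_k^d$ removes the remaining moments.
\end{proof}

\begin{lemma}[Divergence-free decomposition]\label{lem:dec}
Every $v\in\cH$ can be written as $v=Iv+\sum_ar_a$ with
\[
Iv\in V_h,\qquad r_a\in\cH(\omega_a),\qquad \|r_a\|_{\omega_a}\lesssim\|v-\Pi_kv\|_{[a]} .
\]
In particular, each $r_a$ has zero mean. If $v\in V$, then
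$\|v-Iv\|_K+h_K\|\nabla(v-Iv)\|_K\lesssim h_K\|\nabla v\|_{[K]}$.
\end{lemma}

\begin{proof}
The local commuting projector of \cite[Theorem~3.2]{EGSV} gives $z\in V_h$ such that
$r:=v-z$ satisfies $\|r\|_K\lesssim\|v-\Pi_kv\|_{[K]}$. Its construction is local and
applies equally on the torus. We split $r$ in the spirit of \cite{CFV}. Let
$B_K:L^2_0(K)\to H^1_0(K)^d$ be a linear right inverse of the divergence with
$\|B_Kq\|_K\lesssim h_K\|q\|_K$, and set
\[
y_a:=\psi_ar-\sum_{K\subset\omega_a}B_K\big(\nabla\psi_a{\cdot}(r-\Pi_0r)\big).
\]
Then $\sum_ay_a=r$. The field $y_a$ has zero normal trace on $\partial\omega_a$, and
$\dv y_a=\nabla\psi_a{\cdot}\Pi_0r$ is piecewise constant. Routing fluxes along a
spanning tree of the cells of $\omega_a$ gives a lowest-order Raviart--Thomas field $z_a$
with the same divergence, zero normal trace and $\|z_a\|\lesssim\|r\|_{\omega_a}$. Take
$r_a:=y_a-z_a$ and $Iv:=z+\sum_az_a$. The last claim follows from an inverse inequality
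for $Iv-\Pi_0v$.
\end{proof}

\section{$H(\mathrm{div})$-conforming discontinuous Galerkin method}\label{sec:dg}

The stabilization and the estimator use the same weights.

\begin{definition}[Filter width and weights]
A \emph{filter width} is a $1$-Lipschitz function $H$ that is positive in $\Omega$ and
zero outside, so that $H\le\delta$. On the torus, it is a constant in $(0,L/4]$. Given
$H$ and a rate $\Lambda\ge1/T$, we set $\ell_K:=h_K+H(x_K)$ and
\begin{equation}\label{eq:gamma}
\gamma_K:=\big(\Lambda+\nu\ell_K^{-2}\big)\big(\ell_K/h_K\big)^{2k+2},\qquad
\cD(v):=\sum_{K}\gamma_KJ_K(v)^2,\qquad
\|v\|_\Lambda^2:=\Lambda\|v\|^2+\nu\|\nabla_hv\|^2 .
\end{equation}
We let $\gamma_F$ and $\gamma_a$ be the largest $\gamma_K$ over the adjacent cells.
\end{definition}

Neighboring cells have comparable weights. Moreover $\gamma_K\ge\Lambda+\nu h_K^{-2}$,
and the two sides are comparable wherever $H\lesssim h_K$, in particular at the wall.

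The method seeks $u_h\in H^1(0,T;V_h)$, with $u_h(0)$ given, such that
\begin{equation}\label{eq:scheme}
(\partial_tu_h,z)+\nu a_h(u_h,z)+c_h(u_h;u_h,z)+s_h(u_h,z)=(f,z)\qquad\forall z\in V_h .
\end{equation}
The three forms are
\begin{align*}
a_h(v,z)&:=(\nabla_hv,\nabla_hz)-\sum_{F\in\Fa}\Big\{(\{\partial_nv\},\jump z)_F
+(\jump v,\{\partial_nz\})_F-\frac{\sigma}{h_F}(\jump v,\jump z)_F\Big\},\\
c_h(b;v,z)&:=(b{\cdot}\nabla_hv,z)-\sum_{F\in\Fi}\Big\{((b{\cdot}n)\jump v,\{z\})_F
-\kappa(|b{\cdot}n|\jump v,\jump z)_F\Big\},\\
s_h(v,z)&:=\sum_{F\in\Fa}s_Fh_F(\jump v,\jump z)_F+\sum_{F\in\Fi}s_F\sum_{i=1}^k
h_F^{2i+1}(\jump{\partial_n^iv},\jump{\partial_n^iz})_F .
\end{align*}
The penalty $\sigma$ is large enough for $a_h$ to be coercive, $0\le\kappa\le\frac12$,
and $0\le s_F\le\gamma_F$. The form $a_h$ is the interior penalty form used in
\cite{DWZ}, and $s_h$ is the derivative-jump penalty of \cite{Bur10} on all faces. The
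choice $\kappa=\frac12$, $s_F=0$ is the usual upwind method. We call the method
\emph{fully stabilized} if $s_F=\gamma_F$; any fixed fraction of $\gamma_F$ would do as
well. In that case $s_h(v,v)\simeq\cD(v)$. For $b\in V_h$, integration by parts gives
\begin{equation}\label{eq:cibp}
c_h(b;v,z)=-(v,b{\cdot}\nabla_hz)+\sum_{F\in\Fi}\Big\{((b{\cdot}n)\{v\},\jump z)_F
+\kappa(|b{\cdot}n|\jump v,\jump z)_F\Big\}.
\end{equation}
Hence $c_h(b;z,z)\ge0$, and \eqref{eq:scheme} has a unique solution. The error
$e:=u-u_h$ is measured by
\begin{equation}\label{eq:norm}
\cE^2:=\sup_{0\le t\le T}\|e\|^2+\int_0^T\big(\nu\|\nabla_he\|^2+\cD(u_h)\big).
\end{equation}
A smooth $u$ has no jumps, so $\cE$ is the norm of $e$ in which the fully stabilized
method is coercive.

The following choice of $H$ produces streamline-diffusion weights. On a quasi-uniform
mesh of size $h$, and for a velocity scale $\beta>0$, define the \emph{balanced weights}
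by
\begin{equation}\label{eq:bal}
\gamma(x):=\gamma_0+\frac{\min\{\beta,\Lambda\delta(x)\}}h,\qquad
\gamma_0:=\Lambda+\frac\nu{h^2},\qquad
g\Big(1+\frac{H(x)}h\Big)=\gamma(x),
\end{equation}
where $g(\tau):=\Lambda\tau^{2k+2}+\nu h^{-2}\tau^{2k}$. On the torus we assume that $h$
is so small that $H\le L/4$.

\begin{lemma}[Balanced weights]\label{lem:bal}
The function $H$ in \eqref{eq:bal} is a filter width, $\gamma_K\simeq\gamma$ on $K$, and
$H^{2k+2}\le\beta h^{2k+1}/\Lambda$. Moreover, $|v{\cdot}\nabla H|\le\Lambda H$ for every
$v\in V$ with $\|\nabla v\|_\infty\le\Lambda$.
\end{lemma}

\begin{proof}
We have $g(1)=\gamma_0$, and $g$ is convex with $g'\ge\Lambda$ on $[1,\infty)$. So $H$ is
a concave function of $b:=\min\{\beta,\Lambda\delta\}$, vanishing at $b=0$, with
derivative at most $1/\Lambda$. Thus $|\nabla H|\le1$, and concavity gives
$\delta|\nabla H|\le H$. The last claim follows from $|v|\le\Lambda\delta$. The other two
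follow from $h_K\simeq h$ and $g(\tau)-g(1)\ge\Lambda(\tau-1)^{2k+2}$.
\end{proof}

Throughout, we write
\[
w:=Eu_h,\qquad \enc:=w-u_h,\qquad \ec:=u-w,\qquad \beta_K:=\|u_h\|_{L^\infty(K)} .
\]
We use two conditions, required for all $t\in[0,T]$. Both involve only computed
quantities.
\begin{itemize}
\item[(A)] $\|\nabla_hu_h\|_\infty\le\Lambda$, $\|\nabla w\|_\infty\le\Lambda$, and
$|w{\cdot}\nabla H|\le\Lambda H$ a.e.
\item[(B)] The mesh is quasi-uniform, the weights are balanced, (A) holds, and
$\|u_h\|_\infty\le\beta$.
\end{itemize}
For balanced weights, the third inequality in (A) follows from the second. On a general
mesh, (A) holds for $\Lambda$ large whenever $\delta|\nabla H|/H$ is bounded, and
increasing $\Lambda$ at fixed $H$ preserves $s_F\le\gamma_F$. Since $\enc$ has zero mean
on each cell, (A) implies $|\enc|\lesssim\Lambda h_K$ on $K$. Therefore
\begin{equation}\label{eq:beta}
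\beta_K\lesssim\beta_{K'}+\Lambda h_K\ \text{ for }K'\subset[K]\ \text{ under (A)},
\qquad |u_h|+|w|\lesssim\gamma h\ \text{ under (B)}.
\end{equation}

\section{A divergence-free filter of variable width}\label{sec:filter}

We truncate Calder\'on's reproducing formula at a scale that depends on the position. Fix
a real radial $\phi\in C_c^\infty(B(0,1))$ that is orthogonal to $\PP_{2k}$ and satisfies
$\int_0^\infty t\hat\phi(t)^2dt=1$. With $\phi_s:=s^{-d}\phi(\cdot/s)$, set
\[
Q_sv:=s\,\phi_s*\curl v .
\]
The operator $Q_s$ annihilates gradients and $\PP_{2k+1}^d$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int_0^\infty\|Q_sv\|^2\,\frac{ds}s\le\|v\|^2 .
\end{equation}
Let $\Gamma:=\int_0^1t\,\phi_t*\phi_t\,dt\in W^{1,1}$, and define $\rho$ by
$\hat\rho=1-|\xi|^2\hat\Gamma=\int_{|\xi|}^\infty t\hat\phi(t)^2dt$. Both are supported
in $B(0,2)$, and $\rho$ is smooth. Put $\rho_s:=s^{-d}\rho(\cdot/s)$ and
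$\Gamma_s:=s^{2-d}\Gamma(\cdot/s)$. If $v$ is divergence-free within distance $2s$, then
\begin{equation}\label{eq:cald}
\int_0^sQ_t^*Q_tv\,\frac{dt}t=v-\rho_s*v=\curl^*(\Gamma_s*\curl v).
\end{equation}
Let $\chi$ equal $1$ on $[0,\frac1{200}]$, vanish on $[\frac1{100},\infty]$, and be affine
in between. Set $\chi_s(x):=\chi(s/H(x))$. The \emph{subscale operator} and the
\emph{filter} are
\[
\cS v:=\int_0^\infty Q_s^*(\chi_sQ_sv)\,\frac{ds}s,\qquad \cG v:=v-\cS v .
\]

Since $H$ is $1$-Lipschitz, there are points $x_i\in\Omega$, with $H_i:=H(x_i)$, such
that the balls $B_i:=B(x_i,H_i/8)$ cover $\Omega$ and the balls $B_i^*:=B(x_i,H_i/2)$
have bounded overlap. We fix such a cover and set $\lambda_i:=\Lambda+\nu H_i^{-2}$.

\begin{lemma}[Filter]\label{lem:filter}
The operator $\cS$ is symmetric, with $0\le\cS\le I$ on $L^2(\Omega)^d$, and it maps $V$
into $V$. For all $P\in\PP_{2k+1}^d$ and $q\in H^1(B_i^*)$,
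\begin{equation}\label{eq:Sloc}
\|\cS v\|_{B_i}\le\|v-P-\nabla q\|_{B_i^*}.
\end{equation}
If $\dv v=0$ in $B_i^*$, then for $j\le k+1$ and $r\in\{2,\infty\}$,
\begin{equation}\label{eq:Gsm}
\|\nabla^j\cG v\|_{L^r(B_i)}\lesssim H_i^{-j}\|v\|_{L^r(B_i^*)},\qquad
\|\nabla\cG v\|_{L^r(B_i)}\lesssim\|\nabla v\|_{L^r(B_i^*)} .
\end{equation}
In particular, $\|\cG v\|_\Lambda+\|\cS v\|_\Lambda\lesssim\|v\|_\Lambda$ for $v\in V$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:planch}. If $\chi_s(y)\neq0$ at a point $y$
within distance $s$ of $B_i$, then $s\le H_i/88$. So $\cS v|_{B_i}$ depends only on
$v|_{B_i^*}$, and \eqref{eq:Sloc} follows. For $s\le s_i:=H_i/500$ we have $\chi_s=1$ on
$B_i^*$. If $\dv v=0$ in $B_i^*$, then \eqref{eq:cald} gives
\begin{equation}\label{eq:rep}
\cG v=\rho_{s_i}*v-\int_{s_i}^{H_i/88}Q_s^*(\chi_sQ_sv)\,\frac{ds}s
\qquad\text{on }B_i .
\end{equation}
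The right-hand side is an integral operator with a smooth kernel, supported in $B_i^*$,
whose derivatives of order $j$ in either variable are $O(H_i^{-d-j})$. This proves the
first bound in \eqref{eq:Gsm}. The second follows because $\cG$ reproduces constants.

Let $\cS^\epsilon$ be the integral restricted to $s>\epsilon$. The field
$\cS^\epsilon v$ is smooth, divergence-free and compactly supported in $\Omega$. For
$v\in V$,
\begin{equation}\label{eq:dS}
\partial_j\cS^\epsilon v=\cS^\epsilon\partial_jv
+\int_\epsilon^\infty Q_s^*\big((\partial_j\chi_s)Q_sv\big)\frac{ds}s .
\end{equation}
On $B_i^*$, the function $\nabla\chi_s$ is $O(H_i^{-1})$ and vanishes unless
$s\simeq H_i$. Since $Q_s$ annihilates constants, the last term is
$O(\|\nabla v\|_{B_i^*})$ in $L^2(B_i)$. So $\cS^\epsilon v$ is bounded in $V$, and it
converges weakly in $V$ to $\cS v$.
\end{proof}

For $w\in V$, let $P_i$ be the averaged Taylor polynomial of degree $k$ of $w$ on $B_i^*$
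\cite[Chapter~4]{BrS}, and put $w_i:=w-P_i$. Averaged Taylor polynomials commute with
derivatives. Hence $\dv P_i=0$, $\|\nabla P_i\|_{L^\infty(B_i^*)}\lesssim
\|\nabla w\|_\infty$, and $P_i$ is a quasi-best approximation both in $L^2(B_i^*)$ and in
the $H^1(B_i^*)$-seminorm. Also $\|w_i\|_{B_i^*}\lesssim H_i\|\nabla w_i\|_{B_i^*}$. We
define the \emph{subscale energy} and the \emph{data oscillation} by
\[
\mu(w)^2:=\sum_i\big(\Lambda\|w_i\|_{B_i^*}^2+\nu\|\nabla w_i\|_{B_i^*}^2\big),\qquad
\cO(f)^2:=\sum_i\lambda_i^{-1}\min_{P\in\PP_{2k+1}^d,\;q\in H^1(B_i^*)}
\|f-P-\nabla q\|_{B_i^*}^2 .
\]

\begin{lemma}[Commutators]\label{lem:comm}
Let $w\in V$ satisfy $\|\nabla w\|_\infty\le\Lambda$ and
$|w{\cdot}\nabla H|\le\Lambda H$. Put
$\mathcal C:=\cS(w{\cdot}\nabla w)-w{\cdot}\nabla\cS w$. Then, for all $v\in V$,
\begin{gather}
\|\nabla\cG w\|_\infty\lesssim\Lambda,\qquad
\|\cS w\|_\Lambda+\Lambda^{-1/2}\|\mathcal C\|\lesssim\mu(w),\label{eq:comm1}\\
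\nu|(\nabla w,\nabla\cS v)|\lesssim\mu(w)\|v\|_\Lambda,\qquad
|(f,\cS v)|\lesssim\cO(f)\|v\|_\Lambda .\label{eq:comm2}
\end{gather}
\end{lemma}

\begin{proof}
On $B_i$ we have $\cS w=\cS w_i$. So the bounds on $\cG w$ and $\cS w$ follow from
Lemma~\ref{lem:filter}.

(1) Bound on $\mathcal C$. Write
$w{\cdot}\nabla w=w{\cdot}\nabla w_i+w_i{\cdot}\nabla P_i+P_i{\cdot}\nabla P_i$. The last
term has degree at most $2k-1$ and is annihilated by $\cS$. Thus, on $B_i$,
\[
\mathcal C=\cS(w_i{\cdot}\nabla P_i)+w{\cdot}\nabla\cG w_i-\cG(w{\cdot}\nabla w_i).
\]
We show that this is $O(\Lambda\|w_i\|_{B_i^*})$ in $L^2(B_i)$. For the first term, use
\eqref{eq:Sloc}. In the other two, split the transport field as $w=b_0+b$ with
$b_0:=w(x_i)$. On $B_i^*$ we have $|b|\lesssim\Lambda H_i$, hence
$|b_0{\cdot}\nabla H|\lesssim\Lambda H_i$ and $|b_0{\cdot}\nabla\chi_s|\lesssim\Lambda$.
By \eqref{eq:rep},
\[
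b_0{\cdot}\nabla\cG w_i-\cG(b_0{\cdot}\nabla w_i)
=-\int_{s_i}^{H_i/88}Q_s^*\big((b_0{\cdot}\nabla\chi_s)Q_sw_i\big)\frac{ds}s ,
\]
which has the required size. So does $b{\cdot}\nabla\cG w_i$, by \eqref{eq:Gsm}. Finally,
write $b{\cdot}\nabla w_i=w_i{\cdot}\nabla b+z$. The term $\cG(w_i{\cdot}\nabla b)$ is
bounded by \eqref{eq:Sloc}. The field $z$ is the divergence of an antisymmetric tensor of
size $|b||w_i|$. It is therefore divergence-free, \eqref{eq:rep} applies to it, and we
can move the derivative onto the kernel. Summing over $i$ proves \eqref{eq:comm1}.

(2) Proof of \eqref{eq:comm2}. Test \eqref{eq:dS} with $\partial_jw$. The first term gives
$(\cS^\epsilon\partial_jw,\partial_jv)$, to which \eqref{eq:Sloc} applies, with the same
proof for $\cS^\epsilon$. The second gives
$\int(\partial_j\chi_s\,Q_s\partial_jw,Q_sv)\,ds/s$. The contribution of $B_i$ to it is
$O(H_i^{-1}\|\nabla w_i\|_{B_i^*}\,H_i\|\nabla v\|_{B_i^*})$. Sum over $i$ and let
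$\epsilon\to0$.

Similarly, $(f,\cS v)=\int(\chi_sQ_sf,Q_sv)\,ds/s$. By \eqref{eq:planch}, the
contribution of $B_i$ is at most $\|f-P-\nabla q\|_{B_i^*}\min_c\|v-c\|_{B_i^*}$, where
$c$ runs over constant vectors. It remains to use Poincar\'e's inequality in the form
\begin{equation}\label{eq:poinc}
\lambda_i\min_c\|v-c\|_{B_i^*}^2\lesssim\Lambda\|v\|_{B_i^*}^2+\nu\|\nabla v\|_{B_i^*}^2 .
\qedhere
\end{equation}
\end{proof}

\section{Pressure-robust a posteriori error analysis}\label{sec:apost}

Let $g_h:=\partial_tu_h+u_h{\cdot}\nabla_hu_h-\nu\Delta_hu_h-f$. At each time, the
estimator is $\eta^2:=\eta_{\rm sta}^2+\eta_{\rm res}^2+\eta_{\rm jmp}^2$, where
\begin{gather*}
\eta_{\rm sta}^2:=\sum_K\gamma_KJ_K(u_h)^2=\cD(u_h),\qquad
\eta_{\rm res}^2:=\sum_a\gamma_a^{-1}\min_{q\in H^1(\omega_a)}
\|g_h-\nabla q\|_{\omega_a}^2,\\
\eta_{\rm jmp}^2:=\sum_K\gamma_K^{-1}\Big(j_K(\partial_tu_h)^2
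+\frac{\beta_K^2}{h_K^2}\,j_K(u_h)^2\Big).
\end{gather*}
Adding a gradient to $f$ changes none of $u_h$, $\eta$ and $\cO(f)$. For balanced
weights, away from the wall and in the convection-dominated regime, $\gamma^{-1}$ is the
streamline-diffusion parameter $h/\beta$.

\begin{remark}[Evaluation of the residual indicator]
The indicator $\eta_{\rm res}$ plays the role of the curl residuals in \cite{DWZ}. Any
trial function $q$ gives an upper bound for the local minimum. If $f$ is a piecewise
polynomial of degree $2k-1$, then minimizing over continuous piecewise polynomials of
degree $2k$ gives an equivalent quantity. Indeed, the two seminorms of $g_h$ have the same
kernel, and covariant Piola maps reduce the comparison to finitely many reference patches.
\end{remark}

\subsection{Abstract error bound}

The first step is a stability estimate for \eqref{eq:NS} that does not refer to a mesh.
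The residual is tested only with filtered fields and with the single field $\cS^2w$.

\begin{lemma}[Abstract error bound]\label{lem:abs}
Let $w\in H^1(0,T;V)$ satisfy the hypotheses of Lemma~\ref{lem:comm} at all times, and put
\[
\Theta^2:=\mu(w)^2+\cO(f)^2+\sup_{0\ne v\in V}
\frac{\langle R(w),\cG v\rangle^2}{\|v\|_\Lambda^2}+|\langle R(w),\cS^2w\rangle| .
\]
Then every Leray--Hopf solution satisfies
\[
\sup_t\|u-w\|^2+\nu\int_0^T\|\nabla(u-w)\|^2\lesssim
\mathrm e^{C\Lambda T}\Big(\|u_0-w(0)\|^2+\int_0^T\Theta^2\Big).
\]
\end{lemma}

\begin{proof}
Put $y:=\cS w$ and $U:=\cG w=w-y$. Since $\Lambda T\ge1$, every absolutely continuous
$\alpha\ge0$ satisfies
\begin{equation}\label{eq:sup}
\sup_{[0,T]}\alpha\le\int_0^T(\Lambda\alpha+|\alpha'|).
\end{equation}

(1) The subscale part. By the symmetry of $\cS$ and because $(w{\cdot}\nabla y,y)=0$,
\[
\tfrac12\tfrac d{dt}\|y\|^2=(\partial_tw,\cS y)
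=\langle R(w),\cS^2w\rangle-(\mathcal C,y)-\nu(\nabla w,\nabla\cS y)+(f,\cS y).
\]
By Lemma~\ref{lem:comm}, the right-hand side and $\|y\|_\Lambda^2$ are both
$O(\Theta^2)$. Hence \eqref{eq:sup} gives
\begin{equation}\label{eq:y}
\sup_t\|y\|^2+\nu\int_0^T\|\nabla y\|^2\lesssim\int_0^T\Theta^2 .
\end{equation}

(2) The filtered part. We have $(\partial_tU,v)=(\partial_tw,\cG v)$ and
$U{\cdot}\nabla U-w{\cdot}\nabla w=-w{\cdot}\nabla y-y{\cdot}\nabla U$. Therefore
\[
\langle R(U),v\rangle=\langle R(w),\cG v\rangle+(\mathcal C-y{\cdot}\nabla U,v)
+\nu(\nabla w,\nabla\cS v)-\nu(\nabla y,\nabla v)-(f,\cS v).
\]
Lemma~\ref{lem:comm} yields $|\langle R(U),v\rangle|\lesssim\Theta\|v\|_\Lambda$ and
$\|\nabla U\|_\infty\lesssim\Lambda$. Insert these bounds in \eqref{eq:rel} and apply
Young's and Gronwall's inequalities. This bounds $u-U$ in terms of
$\|u_0-U(0)\|\le\|u_0-w(0)\|+\|y(0)\|$ and $\Theta$. We conclude with \eqref{eq:y}.
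\end{proof}

\subsection{Bound on the residual}

For $v\in V$, let $\cN(v)^2:=\|v\|_\Lambda^2+\sum_a\gamma_ad_a(v)^2$.

\begin{lemma}[Bound on the residual]\label{lem:res}
Under {\rm(A)}, $|\langle R(w),v\rangle|\lesssim\eta\,\cN(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
See Section~\ref{sec:pres}.
\end{proof}

\subsection{Bound on the subscales and on the nonconforming error}

\begin{lemma}[Subscales and nonconforming error]\label{lem:sub}
Under {\rm(A)}, for all $v\in V$,
\begin{gather}
\mu(w)+\cN(\cS^2w)\lesssim\eta_{\rm sta},\qquad \cN(\cG v)\lesssim\|v\|_\Lambda,
\label{eq:sub1}\\
\sup_t\|\enc\|^2+\nu\int_0^T\|\nabla_h\enc\|^2\lesssim\int_0^T\eta^2 .\label{eq:sub2}
\end{gather}
\end{lemma}

\begin{proof}
See Section~\ref{sec:psub}.
\end{proof}

\subsection{Main results}

\begin{theorem}[Upper error bound]\label{thm:upper}
Let the mesh be shape-regular and let {\rm(A)} hold. Then, for every $\nu>0$ and every
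Leray--Hopf solution $u$,
\[
\cE^2\le C\mathrm e^{C\Lambda T}\Big(\|u_0-u_h(0)\|^2
+\int_0^T\big(\eta^2+\cO(f)^2\big)\Big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:res} and \eqref{eq:sub1} give $\Theta^2\lesssim\eta^2+\cO(f)^2$. Apply
Lemma~\ref{lem:abs}, and pass from $w$ to $u_h$ with \eqref{eq:sub2}, also at $t=0$.
\end{proof}

For the lower bound, let $A_K^{m,n}(v):=\min_{P\in\PP_m^d}\sum_{i\le n}h^i|v-P|_{i,K}$
and
\[
\osc(u)^2:=\sum_K\Big(\gamma_KA_K^{k+1,2}(u)^2+\gamma_K^{-1}A_K^{k,1}(\partial_tu)^2\Big).
\]
Here $u$ is approximated with degree $k+1$, one more than in the method.

\begin{theorem}[Lower error bound]\label{thm:lower}
Let $\Omega$ be a polytope and let {\rm(B)} hold. Assume that, for a.e.\ $t$,
$u\in H^2(\Omega)^d$, $\partial_tu\in V$ and $\|\nabla u\|_\infty\le\Lambda$. Then, for
every $\nu>0$ and a.e.\ $t$,
\begin{equation}\label{eq:lower}
\eta^2\lesssim\Lambda\|e\|^2+\nu\|\nabla_he\|^2+\cD(u_h)+\osc(u)^2 .
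\end{equation}
Consequently,
$\|u_0-u_h(0)\|^2+\int_0^T\eta^2\lesssim\Lambda T\,\cE^2+\int_0^T\osc(u)^2$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:plower}.
\end{proof}

On the torus, let $\mathsf P$ be the Leray projector and
\[
\cK(G):=\inf\big\{\|\mathsf PG-G'\|+h^{k+1}|G'|_{k+1}:\ G'\in H^{k+1}(\Omega)^d,\
\dv G'=0\big\}.
\]
Truncating the Fourier series at $|\xi|\le1/h$ shows that $\cK(G)\lesssim h^j|G|_j$ for
$0\le j\le k+1$.

\begin{theorem}[Error and numerical dissipation]\label{thm:torus}
Let $\Omega$ be the torus and let {\rm(B)} hold. Then
$\eta^2\lesssim\cD(u_h)+\gamma^{-1}\cK(f)^2$. Hence, for every $\nu>0$ and every
Leray--Hopf solution,
\[
\cE_{\rm dis}^2\le\cE^2\le C\mathrm e^{C\Lambda T}\Big(\cE_{\rm dis}^2
+\int_0^T\big(\cO(f)^2+\gamma^{-1}\cK(f)^2\big)\Big),\qquad
\cE_{\rm dis}^2:=\|u_0-u_h(0)\|^2+\int_0^T\cD(u_h).
\]
If $f$ is a gradient and the method is fully stabilized, then
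\begin{equation}\label{eq:deficit}
\cE^2\le C\mathrm e^{C\Lambda T}\Big(\|u_0-u_h(0)\|^2+\|u_h(0)\|^2-\|u_h(T)\|^2
-2\nu\int_0^Ta_h(u_h,u_h)\Big).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:ptorus}.
\end{proof}

\begin{remark}[Inexact solutions]
Suppose that $u_h$ solves \eqref{eq:scheme} with $f+f'$ in place of $f$. The defect $f'$
may account for quadrature, inexact solvers or the reconstruction of a time-stepping
scheme. Then Theorem~\ref{thm:upper} holds with $\Lambda^{-1}\|f'\|^2$ added to $\eta^2$,
because \eqref{eq:id} below acquires only the term $(f',z)$. We claim no lower bound for
this contribution.
\end{remark}

\section{Order of convergence of the estimator}\label{sec:order}

We check that the quantities above have the order of the a priori theory. The a priori
argument is the standard one \cite{BBG,HanHou}, adapted to $s_h$.

\begin{proposition}[Order]\label{prop:order}
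Let {\rm(B)} hold and let the method be fully stabilized. Assume that
$u\in H^1(0,T;H^{k+1}(\Omega)^d)$ and $\|\nabla u\|_\infty\le\Lambda$, and that $u_h(0)$
is the Raviart--Thomas interpolant of $u_0$. Then
\[
\cE^2\lesssim\mathrm e^{C\Lambda T}h^{2k}\int_0^T\Big((\Lambda h^2+\beta h+\nu)|u|_{k+1}^2
+\Lambda^{-1}h^2|\partial_tu|_{k+1}^2\Big).
\]
If $\Omega$ is a polytope, the same bound holds for $\int_0^T\eta^2$.
\end{proposition}

\begin{proof}
Let $u_I\in V_h$ be the Raviart--Thomas interpolant of $u$, and put $\xi:=u-u_I$ and
$\theta:=u_h-u_I$. Subtracting \eqref{eq:NS} from \eqref{eq:scheme} gives
\begin{multline*}
(\partial_t\theta,\theta)+\nu a_h(\theta,\theta)+c_h(u_h;\theta,\theta)+s_h(\theta,\theta)\\
=(\partial_t\xi+e{\cdot}\nabla u,\theta)+\nu a_h(\xi,\theta)+c_h(u_h;\xi,\theta)
-s_h(u_I,\theta).
\end{multline*}
We have $\Pi_{k-1}\xi=0$. So in the volume term of \eqref{eq:cibp} we may subtract the
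cell means of $u_h$, which bounds that term by $C\Lambda\|\xi\|\|\theta\|$. The face terms
are controlled by \eqref{eq:beta}. Lemma~\ref{lem:jumps} and a trace inequality give
$\cD(u_I)\lesssim\bar\gamma h^{2k+2}|u|_{k+1}^2$ with $\bar\gamma:=\gamma_0+\beta/h$. Hence
the right-hand side is at most
\[
C\Lambda\|\theta\|^2+Ch^{k+1}\big(\bar\gamma^{1/2}|u|_{k+1}
+\Lambda^{-1/2}|\partial_tu|_{k+1}\big)\big(\|\theta\|_\Lambda^2+\cD(\theta)\big)^{1/2}.
\]
Coercivity, Gronwall's inequality and \eqref{eq:sup} for $\|\xi\|^2$ give the bound on
$\cE$. The bound on $\eta$ follows from Theorem~\ref{thm:lower}.
\end{proof}

For $\nu\lesssim h$, the error and the estimator are thus $O(h^{k+1/2})$. For smoother
data, the remainders are of higher order. Indeed, by Lemma~\ref{lem:bal},
\[
\osc(u)^2\lesssim\bar\gamma h^{2k+4}|u|_{k+2}^2+\Lambda^{-1}h^{2k+2}|\partial_tu|_{k+1}^2,
\qquad
\cO(f)^2\lesssim\Lambda^{-3}\beta^2h^{4k+2}|f|_{2k+2}^2 .
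\]
Likewise $\gamma^{-1}\cK(f)^2\lesssim\beta^{-1}h^{2k+3}|f|_{k+1}^2$ on the torus.

\section{Technical proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:res}}\label{sec:pres}

(1) The convective terms. Set
$\Xi^2:=\sum_K\gamma_K^{-1}(\gamma_K+\beta_K/h_K)^2\|\enc\|_K^2$. By Lemma~\ref{lem:E} and
\eqref{eq:beta}, $\Xi\lesssim\eta$ under (A), and $\Xi\lesssim\eta_{\rm sta}$ under (B).
We claim that, for all $z\in V_h$,
\begin{gather}
\sum_K\gamma_K^{-1}\|w{\cdot}\nabla w-u_h{\cdot}\nabla u_h\|_K^2\lesssim\Xi^2,
\label{eq:conv1}\\
|(w{\cdot}\nabla w,z)-c_h(u_h;u_h,z)|\lesssim\Xi\,\big(\Lambda\|z\|^2+\cD(z)\big)^{1/2}.
\label{eq:conv2}
\end{gather}
The field in \eqref{eq:conv1} equals $\enc{\cdot}\nabla w+u_h{\cdot}\nabla\enc$, and an
inverse inequality gives the bound. The left-hand side of \eqref{eq:conv2} equals
$|(\enc{\cdot}\nabla w,z)+c_h(u_h;\enc,z)|$. Use \eqref{eq:cibp}. Since $\Pi_k\enc=0$, we
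may subtract the cell means of $u_h$ in the volume term. This gives the bound
$C\sum_K\|\enc\|_K(\Lambda\|z\|_K+\beta_Kh_K^{-1}j_K(z))$, and \eqref{eq:conv2} follows.

(2) The test function. Let $z:=Iv$ and $r:=v-z=\sum_ar_a$. By Lemma~\ref{lem:dec},
\begin{equation}\label{eq:test}
\sum_a\gamma_a\|r_a\|^2+\nu\sum_Kh_K^{-1}\|r\|_{\partial K}^2+\|z\|_\Lambda^2+\cD(z)
\lesssim\cN(v)^2 .
\end{equation}
Only the term $\cD(z)$ needs comment. On interior faces, use Lemma~\ref{lem:jumps} and
$d_a(z)\le d_a(v)+\|r\|_{\omega_a}$. On a boundary face $F\subset\partial K$ we have
$\gamma_K\simeq\Lambda+\nu h_K^{-2}$ and
$h_F\|z\|_F^2\lesssim\min\{\|z\|_K^2,h_F\|r\|_F^2\}$.

(3) The residual. Subtracting \eqref{eq:scheme} gives
\begin{equation}\label{eq:id}
\begin{split}
\langle R(w),v\rangle={}&(g_h,r)+(\partial_t\enc,v)
+(w{\cdot}\nabla w-u_h{\cdot}\nabla_hu_h,r)
+\big\{(w{\cdot}\nabla w,z)-c_h(u_h;u_h,z)\big\}\\
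&+\nu\big\{(\nabla w,\nabla v)+(\Delta_hu_h,r)-a_h(u_h,z)\big\}-s_h(u_h,z)
=:\sum_{i=1}^6T_i .
\end{split}
\end{equation}
Each $r_a$ is orthogonal to gradients on $\omega_a$, so
$|T_1|\lesssim\eta_{\rm res}\cN(v)$. Lemma~\ref{lem:E}, applied to $\partial_tu_h$, gives
$|T_2|=|(\partial_t\enc,v-\Pi_kv)|\lesssim\eta_{\rm jmp}\cN(v)$. The terms $T_3$ and $T_4$
are bounded by \eqref{eq:conv1}--\eqref{eq:test}. Moreover,
$|T_6|\lesssim\eta_{\rm sta}\cD(z)^{1/2}$. Finally, integration by parts and
$\jump r=-\jump z$ give
\[
\nu^{-1}T_5=(\nabla_h\enc,\nabla v)+\sum_{F\in\Fi}(\jump{\partial_nu_h},\{r\})_F
+\sum_{F\in\Fa}\Big(\jump{u_h},\{\partial_nz\}+\frac\sigma{h_F}\jump r\Big)_F .
\]
Since $\nu h_K^{-2}\le\gamma_K$, the bound \eqref{eq:test} yields
$|T_5|\lesssim\eta_{\rm sta}\cN(v)$. \qed

\subsection{Proof of Lemma~\ref{lem:sub}}\label{sec:psub}

(1) Bound on $\mu(w)$. Fix a large constant $C_0$. Suppose first that $B_i^*$ meets a cell
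$K$ with $h_K\ge C_0H_i$. At a common point, some vertex $a$ of $K$ has
$\psi_a\ge1/(d+1)$. Since $|\nabla\psi_a|\lesssim h_K^{-1}$, it follows that
$B_i^*\subset\omega_a$. Compare $P_i$ with the polynomial $P_a$ of Lemma~\ref{lem:jumps}
for $u_h$. By bounded overlap, all balls assigned to $a$ in this way contribute to
$\mu(w)^2$ at most
\[
C\big(\Lambda\|w-P_a\|_{\omega_a}^2+\nu\|\nabla(w-P_a)\|_{\omega_a}^2\big)
\lesssim\gamma_aJ_{[a]}(u_h)^2 .
\]

Otherwise, all cells meeting $B_i^*$ have $h_K\lesssim H_i\simeq\ell_K$. Let $\tilde u$ be
given by Lemma~\ref{lem:jumps} for $v=u_h$ and $S=B_i^*$. For $j\in\{0,1\}$,
\[
H_i^{2j}|w_i|_{j,B_i^*}^2\lesssim H_i^{2j}|w-\tilde u|_{j,B_i^*}^2
+H_i^{2k+2}|\tilde u|_{k+1,B_i^*}^2
\lesssim\sum_{K\cap B_i^*\ne\emptyset}(H_i/h_K)^{2k+2}J_{[K]}(u_h)^2 .
\]
Multiply by $\lambda_i$ and recall \eqref{eq:gamma}. Each cell meets a bounded number of
balls of this second kind. Hence $\mu(w)\lesssim\eta_{\rm sta}$.

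(2) Bounds on $\cN$. Call a vertex $a$ \emph{filtered} if $H\ge h_a$ on $\omega_a$. If $a$
is not filtered, then $\gamma_a\simeq\Lambda+\nu h_a^{-2}$. By Poincar\'e's inequality,
these vertices contribute at most $C\|v\|_\Lambda^2$ to $\cN(v)^2$, for any $v\in V$. On
filtered patches $H\simeq\ell_K$, and the Bramble--Hilbert lemma gives
\begin{equation}\label{eq:BH}
\sum_{a\text{ filtered}}\gamma_ad_a(\cG v)^2\lesssim
\sum_i\lambda_iH_i^{2k+2}|\cG v|_{k+1,B_i}^2 .
\end{equation}
On $B_i$ we may subtract a constant from $v$. So \eqref{eq:Gsm} and \eqref{eq:poinc} bound
\eqref{eq:BH} by $C\|v\|_\Lambda^2$. This proves $\cN(\cG v)\lesssim\|v\|_\Lambda$.

For $v=w$ we may subtract $P_i$ instead, which bounds \eqref{eq:BH} by $C\mu(w)^2$. Let
$y:=\cS w$. Then $\|y\|_\Lambda\lesssim\mu(w)$ and
$d_a(y)\le d_a(w)+d_a(\cG w)$, with $d_a(w)\lesssim J_{[a]}(u_h)$. Hence
$\cN(y)\lesssim\eta_{\rm sta}$. Finally, $\cS^2w=y-\cG y$ and
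$\cN(\cG y)\lesssim\|y\|_\Lambda$. This completes the proof of \eqref{eq:sub1}.

(3) The nonconforming error. Lemma~\ref{lem:E} gives
$\|\enc\|_\Lambda\lesssim\eta_{\rm sta}$ and
$|(\partial_t\enc,\enc)|\lesssim\eta_{\rm jmp}\eta_{\rm sta}$. Now \eqref{eq:sub2} follows
from \eqref{eq:sup}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:plower}

We have to bound a material derivative of the error by a norm that does not contain it.
The projection $\pi_h$ is nonlocal, and $\gamma$ may vary by a factor of order $1/h$
between the wall and the interior. The next lemma deals with this. It is an interior
estimate in the tradition of \cite{NS}.

\begin{lemma}[Weighted estimate for the discrete Leray projection]\label{lem:weight}
Let the weights be balanced, let $\varphi\in L^2(\Omega)^d$, and put $z:=\pi_h\varphi$.
Then
\[
\gamma_0\|z\|^2+N^2\lesssim\|\gamma^{1/2}\varphi\|^2,\qquad\text{where }\
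N^2:=\sum_a\gamma_a\min_{c\in\mathbb R^d}\|z-c\|_{\omega_a}^2 .
\]
\end{lemma}

\begin{proof}
Put $\Phi:=\|\gamma^{1/2}\varphi\|$. Clearly $\gamma_0^{1/2}\|z\|\le\Phi$. For $v\in\cH$ we
have $(z,v)=(\varphi,v)+\sum_a(z-\varphi,r_a)$, with the mean-free $r_a$ of
Lemma~\ref{lem:dec}. Thus
\begin{equation}\label{eq:orth}
|(z,v)|\lesssim\Phi\|\gamma^{-1/2}v\|+N\|\gamma^{-1/2}(v-\Pi_kv)\| .
\end{equation}
Let $A\ge1$ be a constant to be chosen; the hidden constants below do not depend on it.
Set $s:=Ah$ and $m:=(\gamma^{1/2}-(20A\gamma_0)^{1/2})_+$. We have
$|\nabla\gamma|\le\gamma_0/h$, and $\gamma=\gamma_0$ on $\partial\Omega$. Therefore
\[
h|\nabla m|\le\gamma_0^{1/2},\qquad m\le\gamma^{1/2}\le m+(20A\gamma_0)^{1/2},\qquad
\delta\ge19s\ \text{ on }\operatorname{supp}m .
\]
Moreover, $\gamma$ varies by a bounded factor on each ball of radius $10s$ centered in
$\operatorname{supp}m$. Using \eqref{eq:cald}, split $z=\bar z+z'$, where
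$\bar z:=\rho_s*z$, $z'=\curl^*\zeta$ and $\zeta:=\Gamma_s*\curl z$. Put
$Y:=s\|m\nabla\bar z\|$ and $Z:=\|mz'\|$.

(1) Bound on $Y$. Take $v:=\curl^*\rho_s*(m^2\curl\bar z)\in\cH$. Then
$(z,v)=\|m\curl\bar z\|^2$ and
\[
\|\gamma^{-1/2}v\|+A\|\gamma^{-1/2}(v-\Pi_kv)\|\lesssim
\|\gamma^{-1/2}v\|+s\|\gamma^{-1/2}\nabla v\|\lesssim s^{-1}\|m\curl\bar z\| .
\]
So \eqref{eq:orth} gives $s\|m\curl\bar z\|\lesssim\Phi+N/A$. Apply the identity
$\|\nabla v\|^2=\|\curl v\|^2+\|\dv v\|^2$ to the compactly supported field $m\bar z$. Since
$\dv\bar z=0$ and $s\||\nabla m|\bar z\|\lesssim A\Phi$, we obtain
\begin{equation}\label{eq:Y}
Y\lesssim A\Phi+N/A .
\end{equation}

(2) Bound on $Z$. Take $v:=\curl^*(m^2\zeta)=m^2z'+v'$, where
$|v'|\lesssim m|\nabla m||\zeta|$. Since $\|\zeta\|\lesssim s\|z\|$, we have
$\||\nabla m|\zeta\|\lesssim A\Phi$. Hence $|(z',v')|\lesssim A\Phi Z$ and
$\|\gamma^{-1/2}v\|\lesssim Z+A\Phi$.

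On a cell $K$, let $m_K:=\min_Km$, and compare $v$ with the polynomial
$m_K^2(z-\Pi_0\bar z)$. The difference is
$(m^2-m_K^2)z'-m_K^2(\bar z-\Pi_0\bar z)+v'$. This gives
$\|\gamma^{-1/2}(v-\Pi_kv)\|\lesssim Y/A+A\Phi$.

Next, write $\zeta=\Gamma_s*\curl z'+\Gamma_s*\curl\bar z$. We have
$\|\Gamma_s\|_{L^1}+s\|\nabla\Gamma_s\|_{L^1}\lesssim s^2$, and $m$ varies by
$O(A\gamma_0^{1/2})$ over a distance $2s$. So $\|m\zeta\|\lesssim s(Z+Y+A\Phi)$, and
\[
|(\bar z,v)|=|(m\curl\bar z,m\zeta)|\lesssim Y(Z+Y+A\Phi).
\]
Insert these bounds and \eqref{eq:orth} in the identity $Z^2=(z,v)-(\bar z,v)-(z',v')$.
Young's inequality and \eqref{eq:Y} give
\[
Z^2\lesssim Y^2+A^2\Phi^2+N(Y/A+A\Phi)\lesssim N^2/A^2+A^4\Phi^2 .
\]

(3) Conclusion. We have $\gamma_a^{1/2}\lesssim\min_{\omega_a}m+(A\gamma_0)^{1/2}$.
Poincar\'e's inequality for $\bar z$ on each patch therefore gives
$N\lesssim Z+Y/A+A^{1/2}\Phi\lesssim N/A+A^2\Phi$. Choose $A$ large enough to absorb
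$N/A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cM^2$ be the right-hand side of \eqref{eq:lower}. Call a field $G$ \emph{small} if
$\|\gamma^{-1/2}G\|\lesssim\cM$. Inverse inequalities for $P-u_h$, $P\in\PP_{k+1}^d$, give
\begin{equation}\label{eq:inve}
h|e|_{1,K}\lesssim\|e\|_K+A_K^{k+1,2}(u),\qquad
h^2|e|_{2,K}\lesssim h|e|_{1,K}+A_K^{k+1,2}(u).
\end{equation}
Recall that $\ec=e-\enc$ and $\gamma\ge\gamma_0$. By \eqref{eq:inve} and
Lemma~\ref{lem:E}, the fields $\Lambda\ec$, $\Lambda h\nabla\ec$, $\Lambda h\nabla_he$,
$\nu\Delta_he$ and $\gamma h\nabla_h\enc$ are small.

(1) The material derivative. Define
\[
X:=\partial_te+\mathcal L,\qquad \mathcal L:=w{\cdot}\nabla\ec-\ec{\cdot}\nabla w .
\]
The field $\mathcal L$ is the divergence of an antisymmetric tensor with entries in
$H^1_0$. Hence $\mathcal L$ and $X$ belong to $\cH$. Let $\bar w|_K:=w(x_K)$. Then
\[
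\mathcal L=\bar w{\cdot}\nabla_he+\mathcal L',\qquad
\mathcal L':=(w-\bar w){\cdot}\nabla\ec-\bar w{\cdot}\nabla_h\enc-\ec{\cdot}\nabla w,
\]
and $\mathcal L'$ is small by \eqref{eq:beta}. The field
$X-\Pi_kX=(I-\Pi_k)(\partial_tu+\bar w{\cdot}\nabla u+\mathcal L')$ is then small by the
definition of $\osc(u)$. So Lemma~\ref{lem:dec} gives $X=IX+\sum_ar_a$ with
$\sum_a\gamma_a^{-1}\|r_a\|^2\lesssim\cM^2$.

We have $u{\cdot}\nabla u=w{\cdot}\nabla w+\mathcal L+\ec{\cdot}\nabla(u+w)$. Subtracting
\eqref{eq:scheme} from \eqref{eq:NS} yields, for $z\in V_h$,
\[
(X,z)=-(\ec{\cdot}\nabla(u+w),z)-\big\{(w{\cdot}\nabla w,z)-c_h(u_h;u_h,z)\big\}
-\nu a_h(e,z)+s_h(u_h,z).
\]
By \eqref{eq:inve} and trace inequalities,
$\nu|a_h(e,z)|\lesssim\cM\,\nu^{1/2}h^{-1}\|z\|$. Together with \eqref{eq:conv2}, this
gives $|(X,z)|\lesssim\cM(\gamma_0\|z\|^2+\cD(z))^{1/2}$.

Choose $\varphi:=\gamma^{-1}IX$ and $z:=\pi_h\varphi$, and let $N$ be as in
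Lemma~\ref{lem:weight}. We have $\cD(z)\lesssim\gamma_0\|z\|^2+N^2$, by
Lemma~\ref{lem:jumps} and because $\gamma\simeq\gamma_0$ on boundary cells. Since each
$r_a$ has zero mean, Lemma~\ref{lem:weight} gives
\[
\|\gamma^{-1/2}IX\|^2=(IX,z)=(X,z)-\sum_a(r_a,z)\lesssim
\cM\big(\gamma_0^{1/2}\|z\|+N\big)\lesssim\cM\,\|\gamma^{-1/2}IX\| .
\]
Thus $X$ is small.

(2) The indicator $\eta_{\rm res}$. The assumptions on $u$ imply $p\in H^1(\Omega)$, and
\[
g_h+\nabla p=-X-\ec{\cdot}\nabla(u+w)-(w{\cdot}\nabla w-u_h{\cdot}\nabla_hu_h)+\nu\Delta_he .
\]
Each term on the right is small, the third by \eqref{eq:conv1}. Taking $q=-p$ gives
$\eta_{\rm res}\lesssim\cM$.

(3) The indicator $\eta_{\rm jmp}$. Its second part is $O(\eta_{\rm sta})$ by
\eqref{eq:beta}. For the first part, write
\[
\partial_tu_h=\Pi_k\partial_tu+\Pi_k(\mathcal L'-X)+\Pi_k(\bar w{\cdot}\nabla_he).
\]
Since $\partial_tu\in H^1_0$, the jumps $j_K$ of the first term are bounded by
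$A_{K'}^{k,1}(\partial_tu)$ over the cells $K'\subset[K]$. The second term is small, and an
inverse trace inequality applies to it.

Consider the third term. On a boundary cell $|\bar w|\lesssim\Lambda h$, and across an
interior face $|\jump{\bar w}|\lesssim\Lambda h$. These contributions are controlled by the
small field $\Lambda h\nabla_he$. What remains is $\jump{\Pi_k\nabla_he}$ on interior faces
$F=K\cap K'$, multiplied by $|\bar w|\lesssim\gamma h$. As $\nabla u$ has no jump,
\[
h^{3/2}\|\jump{\Pi_k\nabla_he}\|_F\lesssim
A_K^{k+1,2}(u)+A_{K'}^{k+1,2}(u)+J_K(u_h).
\]
Hence $\eta_{\rm jmp}\lesssim\cM$, which proves \eqref{eq:lower}. Integration in time gives
the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torus}}\label{sec:ptorus}

On the torus $\gamma$ is constant. Put $J^2:=\sum_KJ_K(u_h)^2$, so that
$\cD(u_h)\simeq\gamma J^2$. Let $\tilde u$ be given by Lemma~\ref{lem:jumps} for $v=u_h$
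and $S=\Omega$, and set
\[
G:=\dv(\tilde u\otimes\tilde u)-\nu\Delta\tilde u-f .
\]
Both $u_h$ and $\tilde u$ are $O(\gamma h)$, their gradients are $O(\gamma)$, and
$\nu h^{-2}\le\gamma$. So \eqref{eq:tilde} gives
\begin{equation}\label{eq:t1}
\|g_h-\partial_tu_h-G\|\lesssim\gamma J .
\end{equation}
Integrate by parts in $a_h$. Every remaining face term in \eqref{eq:scheme} contains a jump
of $u_h$ or of one of its normal derivatives. Inverse inequalities therefore give
$|(g_h,z)|\lesssim\gamma J\|z\|$ for $z\in V_h$. With \eqref{eq:t1}, we obtain
\begin{equation}\label{eq:t2}
\|\partial_tu_h+\pi_hG\|\lesssim\gamma J .
\end{equation}

The Gagliardo--Nirenberg product inequality \cite[Lemma~3.4]{MB} states that
$|\tilde u\otimes\tilde u|_{k+1}\lesssim\|\tilde u\|_\infty|\tilde u|_{k+1}$. Using
\eqref{eq:tilde} again,
\[
\cK(G)\lesssim h^k|\tilde u\otimes\tilde u|_{k+1}+\nu h^{k-1}|\tilde u|_{k+1}+\cK(f)
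\lesssim\gamma J+\cK(f)=:M .
\]
Choose a divergence-free $G'$ with $\|\mathsf PG-G'\|+h^{k+1}|G'|_{k+1}\lesssim M$. We have
$\pi_hG=\pi_h\mathsf PG$, and $\|G'-\pi_hG'\|\lesssim h^{k+1}|G'|_{k+1}$ by
Lemma~\ref{lem:dec}. So \eqref{eq:t2} implies
\[
\|\partial_tu_h+G'\|+\|\partial_tu_h+\mathsf PG\|\lesssim M .
\]
Since $G-\mathsf PG$ is a gradient, \eqref{eq:t1} gives
$\eta_{\rm res}^2\lesssim\gamma^{-1}M^2$. Since $G'$ has no jumps,
$\sum_Kj_K(\partial_tu_h)^2\lesssim\|\partial_tu_h+G'\|^2+h^{2k+2}|G'|_{k+1}^2\lesssim M^2$.
The second part of $\eta_{\rm jmp}$ is $O(\eta_{\rm sta})$ by \eqref{eq:beta}. Thus
$\eta^2\lesssim\gamma^{-1}M^2\lesssim\cD(u_h)+\gamma^{-1}\cK(f)^2$, and the two-sided bound
follows from Theorem~\ref{thm:upper}.

If $f$ is a gradient, then $\cO(f)=\cK(f)=(f,u_h)=0$. Take $z=u_h$ in \eqref{eq:scheme} and
use $c_h(u_h;u_h,u_h)\ge0$ and $s_h(u_h,u_h)\simeq\cD(u_h)$. This gives
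\eqref{eq:deficit}. \qed

\begin{thebibliography}{99}\small

\bibitem{AAJ} M.~Afzal, N.~Ahmed, V.~John, \emph{A robust a posteriori error estimator for
the Oseen problem}, arXiv:2604.23453, 2026.

\bibitem{BBG} G.~Barrenechea, E.~Burman, J.~Guzm\'an, \emph{Well-posedness and
$H(\mathrm{div})$-conforming finite element approximation of a linearised model for
inviscid incompressible flow}, Math. Models Methods Appl. Sci. 30 (2020).

\bibitem{BDV} L.~Beir\~ao da Veiga, F.~Dassi, G.~Vacca, \emph{Pressure robust
SUPG-stabilized finite elements for the unsteady Navier--Stokes equation},
arXiv:2302.13952, 2023.

\bibitem{BS} J.~H. Bramble, A.~H. Schatz, \emph{Higher order local accuracy by averaging in
the finite element method}, Math. Comp. 31 (1977).

\bibitem{BTW} P.~Brenner, V.~Thom\'ee, L.~B. Wahlbin, \emph{Besov Spaces and Applications
to Difference Methods for Initial Value Problems}, Lecture Notes in Math. 434, Springer,
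1975.

\bibitem{BrS} S.~C. Brenner, L.~R. Scott, \emph{The Mathematical Theory of Finite Element
Methods}, 3rd ed., Springer, 2008.

\bibitem{Bur10} E.~Burman, \emph{Ghost penalty}, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem{Bur14} E.~Burman, \emph{Robust error estimates in weak norms for advection
dominated transport problems with rough data}, arXiv:1303.1964, 2013.

\bibitem{Bur15} E.~Burman, \emph{Robust error estimates for stabilized finite element
approximations of the two dimensional Navier--Stokes equations with application to
implicit large eddy simulation}, arXiv:1303.1996, 2013.

\bibitem{CFV} T.~Chaumont-Frelet, M.~Vohral\'ik, \emph{$p$-robust equilibrated flux
reconstruction in $H(\mathrm{curl})$ based on local minimizations: application to a
posteriori analysis of the curl-curl problem}, SIAM J. Numer. Anal. 61 (2023).

\bibitem{CET} P.~Constantin, W.~E, E.~S. Titi, \emph{Onsager's conjecture on the energy
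conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).

\bibitem{DL} R.~J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport
theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{DWZ} Z.~Dong, Z.~Wang, L.~Zhao, \emph{Pressure-robust $hp$-a posteriori error
estimates of $\boldsymbol H(\mathrm{div})$-conforming discontinuous Galerkin methods for
the Stokes equations}, arXiv:2607.04787, 2026.

\bibitem{EGSV} A.~Ern, T.~Gudi, I.~Smears, M.~Vohral\'ik, \emph{Equivalence of local- and
global-best approximations, a simple stable local commuting projector, and optimal $hp$
approximation estimates in $H(\mathrm{div})$}, IMA J. Numer. Anal. 42 (2022).

\bibitem{GKK} J.~Giesselmann, K.~Kwon, S.~Krumscheid, \emph{A posteriori error analysis of
Runge--Kutta discontinuous Galerkin schemes with SIAC post-processing for nonlinear
convection-diffusion systems}, arXiv:2604.01200, 2026.

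\bibitem{GN} J.~Guzm\'an, M.~Neilan, \emph{Inf-sup stable finite elements on barycentric
refinements producing divergence-free approximations in arbitrary dimensions}, SIAM J.
Numer. Anal. 56 (2018).

\bibitem{HanHou} Y.~Han, Y.~Hou, \emph{Semirobust analysis of an
$H(\mathrm{div})$-conforming DG method with semi-implicit time-marching for the
evolutionary incompressible Navier--Stokes equations}, IMA J. Numer. Anal. 42 (2022).

\bibitem{JN} V.~John, J.~Novo, \emph{A robust SUPG norm a posteriori error estimator for
stationary convection--diffusion equations}, Comput. Methods Appl. Mech. Engrg. 255 (2013).

\bibitem{KS} G.~Kanschat, N.~Sharma, \emph{Divergence-conforming discontinuous Galerkin
methods and $C^0$ interior penalty methods}, SIAM J. Numer. Anal. 52 (2014).

\bibitem{KK} A.~Khan, G.~Kanschat, \emph{A robust a posteriori error estimator for
divergence-conforming discontinuous Galerkin methods for the Oseen equation}, SIAM J.
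Numer. Anal. 58 (2020).

\bibitem{KVZ} C.~Kreuzer, R.~Verf\"urth, P.~Zanotti, \emph{Quasi-optimal and pressure
robust discretizations of the Stokes equations by moment- and divergence-preserving
operators}, Comput. Methods Appl. Math. 21 (2021).

\bibitem{LM} P.~L. Lederer, C.~Merdon, \emph{Guaranteed upper bounds for the velocity error
of pressure-robust Stokes discretisations}, J. Numer. Math. 30 (2022).

\bibitem{LMS} P.~L. Lederer, C.~Merdon, J.~Sch\"oberl, \emph{Refined a posteriori error
estimation for classical and pressure-robust Stokes finite element methods}, Numer. Math.
142 (2019).

\bibitem{MB} A.~J. Majda, A.~L. Bertozzi, \emph{Vorticity and Incompressible Flow},
Cambridge University Press, 2002.

\bibitem{NS} J.~A. Nitsche, A.~H. Schatz, \emph{Interior estimates for Ritz--Galerkin
methods}, Math. Comp. 28 (1974).

\bibitem{SLLL} P.~W. Schroeder, C.~Lehrenfeld, A.~Linke, G.~Lube, \emph{Towards computable
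flows and robust estimates for inf-sup stable FEM applied to the time-dependent
incompressible Navier--Stokes equations}, SeMA J. 75 (2018).

\bibitem{TV} L.~Tobiska, R.~Verf\"urth, \emph{Robust a posteriori error estimates for
stabilized finite element methods}, IMA J. Numer. Anal. 35 (2015).

\bibitem{Ver05} R.~Verf\"urth, \emph{Robust a posteriori error estimates for nonstationary
convection-diffusion equations}, SIAM J. Numer. Anal. 43 (2005).

\bibitem{Wie} E.~Wiedemann, \emph{Weak-strong uniqueness in fluid dynamics}, in Partial
Differential Equations in Fluid Mechanics, London Math. Soc. Lecture Note Ser. 452,
Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
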